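\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{rema}{Remark}
\newtheorem{asu}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}

\newcommand{\n}{\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of convergence for Jante's law process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $N$ points in $\R^d$, retain the $N-K$ of them with the smallest sum of squared pairwise distances, resample the other $K$ from a distribution $\zeta$, and iterate. Kennerberg and Volkov proved that if $2K<N$ and $\zeta$ is locally regular, then the retained points a.s.\ either converge to a common limit or escape to infinity. We derive this theorem from a single telescoping sum, by following the oldest retained point. A second short argument shows that regularity is not needed and that escape is impossible: when $2K<N$, the retained points a.s.\ converge to a finite limit for every $\zeta$.
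\end{abstract}

\section{Introduction and auxiliary results}\label{Intro}

We revisit Jante's law process of Kennerberg and Volkov~\cite{KV}. Fix integers $d\ge1$, $N\ge3$ and $1\le K\le N-2$, put $n=N-K$, and let $\zeta$ be a random variable in $\R^d$ with law $\nu$. The \emph{core} $\XX'$ of a configuration $\XX$ of $N$ points consists of $n$ of these points, chosen so as to minimize
$$
S(y_1,\dots,y_n)=\Big(\sum_{i<j}\n y_i-y_j\n^2\Big)^{1/2},
$$
with ties broken uniformly at random. The process starts from $N$ points of $\supp\zeta$ and evolves by
$$
\XX(t+1)=\XX'(t)\cup\{\zeta_{t+1;1},\dots,\zeta_{t+1;K}\},
$$
where the $\zeta_{t;j}$ are independent copies of $\zeta$. Points that happen to share a position are counted separately.

Grinfeld, Volkov and Wade~\cite{GVW} proved that the core converges when $K=1$ and $\zeta$ is uniform on a cube. They used $S^2$ as a Lyapunov function, compared the chances that a new point falls into a small and into a large ball, and summed the jumps of the core after a time change. Crane and Volkov~\cite[Proposition~1]{CV} gave a proof of the same kind for convex bodies. The general result is~\cite[Theorem~2]{KV}, which is Theorem~\ref{tmain} below. Its original proof makes the regularity constants uniform on compact sets, and then traps the core in a spherical shell using blocks of stopping times and Hoeffding's inequality.

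Our proof keeps the Lyapunov function and the two balls, and needs none of the other steps. We multiply each jump of the oldest core point by the ratio of the masses of the two balls. These weighted jumps are summable for every $\zeta$, so regularity has to be used only at the very end, near one point of one trajectory.

We now fix the notation. The open ball of radius $r$ about $x$ is $B_r(x)$, and $\supp\zeta$ is the closed set of those $x$ for which $\nu(B_r(x))>0$ for all $r>0$. After discarding a null set, all the points of the process lie in $\supp\zeta$. By conditioning we may take $\XX(0)$ to be non-random. Let $\F_t$ be generated by the history up to and including the choice of $\XX'(t)$. We write $\XX'(t)\to\phi$ if all the core points tend to $\phi$, and $\XX'(t)\to\infty$ if the distance from the core to the origin tends to infinity.

List the points of $\XX'(t)$ in order of arrival as $y_1(t),\dots,y_n(t)$, simultaneous arrivals being ordered by their indices. Set
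$$
y(t)=y_1(t),\qquad \Delta_t=\n y(t+1)-y(t)\n,\qquad s_t=S(\XX'(t)),\qquad \eps=n^{-3}.
$$
The energy $F(t)$ of~\cite{KV} equals $s_t^2/n$. Clearly $\diam\XX'(t)\le s_t$. Also $s_{t+1}\le s_t$, because the old core is a candidate for the new one.

The first lemma says that a near copy of a suitable core point reduces $s_t$ by a fixed factor. This idea comes from~\cite[Lemma~5]{KV}; the computation below is modelled on Zykov's symmetrization of graphs~\cite{Z}.

\begin{lemma}\label{lemdrop}
There is an $\F_t$-measurable point $x_t\in\XX'(t)$ such that $s_{t+1}\le(1-\eps)s_t$ whenever $\zeta_{t+1;1}\in B_{\eps s_t}(x_t)$.
\end{lemma}

\begin{proof}
Write $y_i=y_i(t)$, $e_i=\sum_j\n y_i-y_j\n^2$ and $D=\diam\XX'(t)$, so that $s_t^2\le n^2D^2/2$. Take the first pair of indices $a\ne b$ with $\n y_a-y_b\n=D$ and $e_a\ge e_b$, and let $x_t=y_b$. Moving $y_a$ to the position of $y_b$ changes $S^2$ by
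$$
-e_a+(e_b-D^2)\le-D^2\le-2s_t^2/n^2,
$$
and so leaves $S\le(1-n^{-2})s_t$. Moving it on to $\zeta_{t+1;1}$ alters $n-1$ distances by at most $\eps s_t$ each. We arrive at $n$ points of $\XX(t+1)$ with $S\le(1-n^{-2}+(n-1)\eps)s_t=(1-\eps)s_t$.
\end{proof}

\begin{asu}\label{AsuK}
The core outnumbers the new points, that is, $2K<N$.
\end{asu}

\begin{lemma}\label{lemlocal}
Under Assumption~\ref{AsuK} we have $\Delta_t\le s_t$, and $\XX'(t+1)\subset B_{3s_t}(x_t)$ if $s_t>0$.
\end{lemma}

\begin{proof}
As $n>K$, some point of $\XX'(t)$ stays in the core. Hence the oldest point $y(t+1)$ of the new core belongs to $\XX'(t)$, and is within $s_t$ of both $y(t)$ and $x_t$. Every point of $\XX'(t+1)$ is within $s_{t+1}\le s_t$ of $y(t+1)$.
\end{proof}

Section~\ref{sec-shrink} shows that the core shrinks unless it escapes (Theorem~\ref{tshrink}), and Section~\ref{sec-core} completes the proof of the Kennerberg--Volkov theorem (Theorem~\ref{tmain}). Section~\ref{sec-any}, which is not needed for that proof, removes both the regularity assumption and the possibility of escape (Theorem~\ref{tany}). No result of the papers above is used.

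\section{Shrinking}\label{sec-shrink}

Let $p_t=\nu(B_{\eps s_t}(x_t))$. Lemma~\ref{lemdrop} and the monotonicity of $s_t$ give
\begin{align}\label{eqdrift}
\E[s_{t+1}\mid\F_t]\le s_t-\eps s_tp_t.
\end{align}
Taking expectations and telescoping, we obtain
\begin{align}\label{eqsum}
\E\sum_{t\ge0}s_tp_t\le s_0/\eps<\infty.
\end{align}

\begin{thm}[{\cite[Theorem~1]{KV}}]\label{tshrink}
For every $\zeta$, almost surely $s_t\to0$ or $\XX'(t)\to\infty$.
\end{thm}

\begin{proof}
By~\eqref{eqsum}, $s_tp_t\to0$ a.s. Suppose that $s_t\downarrow r>0$ and $\XX'(t)\not\to\infty$. Since $\diam\XX'(t)\le s_0$, the sequence $x_t$ has an accumulation point $x\in\supp\zeta$. For infinitely many $t$ we then have $B_{\eps s_t}(x_t)\supset B_{\eps r/2}(x)$, and thus $s_tp_t\ge r\,\nu(B_{\eps r/2}(x))>0$. This is incompatible with $s_tp_t\to0$.
\end{proof}

\section{Convergence of the core}\label{sec-core}

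We recall the hypothesis of~\cite{KV}.

\begin{defin}
Call $A\subseteq\supp\zeta$ \emph{regular} if, for some $\delta\in(0,1)$, $\sigma\in(0,1]$ and $r_0>0$,
\begin{align}\label{eqreg}
\nu(B_{\delta r}(x))\ge\sigma\,\nu(B_r(x))\qquad\text{for all }x\in A,\ 0<r\le r_0.
\end{align}
\end{defin}

\begin{asu}\label{Asureg}
Each point of $\supp\zeta$ is the centre of an open ball whose intersection with $\supp\zeta$ is regular.
\end{asu}

\begin{thm}[{\cite[Theorem~2]{KV}}]\label{tmain}
If Assumptions~\ref{AsuK} and~\ref{Asureg} hold, then almost surely either $\XX'(t)\to\phi$ for some $\phi\in\R^d$, or $\XX'(t)\to\infty$.
\end{thm}

\begin{proof}
Let $\kappa_t=p_t/\nu(B_{3s_t}(x_t))$ if $s_t>0$, and $\kappa_t=1$ otherwise. By Lemma~\ref{lemlocal}, $\Delta_t\le s_t$, and $\Delta_t=0$ unless one of the $K$ new points falls into $B_{3s_t}(x_t)$. Therefore
$$
\E[\kappa_t\Delta_t\mid\F_t]\le\kappa_t\,s_t\,K\nu(B_{3s_t}(x_t))=Ks_tp_t,
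$$
and~\eqref{eqsum} yields
\begin{align}\label{eqlength}
\sum_{t\ge0}\kappa_t\Delta_t<\infty\quad\text{a.s.}
\end{align}

Fix an outcome for which~\eqref{eqlength} and the conclusion of Theorem~\ref{tshrink} hold, and $\XX'(t)\not\to\infty$. Then $s_t\to0$, and $y(t)$ has an accumulation point $\phi\in\supp\zeta$. Let $A=B_\gamma(\phi)\cap\supp\zeta$ be regular, choose $m$ with $3\delta^m\le\eps$, and put $c=\sigma^m$. Applying~\eqref{eqreg} $m$ times shows that $\kappa_t\ge c$ whenever $x_t\in A$ and $3s_t\le r_0$.

Given $0<\eta\le\gamma/2$, pick $T$ such that
$$
s_T\le\min(\eta,r_0/3),\qquad \n y(T)-\phi\n<\eta/2,\qquad \sum_{t\ge T}\kappa_t\Delta_t<c\eta/2.
$$
Suppose that $y(t)\in B_\eta(\phi)$ for $T\le t<u$. For these $t$ we have $\n x_t-\phi\n<\eta+s_t\le\gamma$, so $\kappa_t\ge c$. It follows that
$$
\n y(u)-\phi\n\le\n y(T)-\phi\n+\frac1c\sum_{t=T}^{u-1}\kappa_t\Delta_t<\eta.
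$$
By induction, $y(t)\in B_\eta(\phi)$ for all $t\ge T$. Thus $y(t)\to\phi$, and since $s_t\to0$, also $\XX'(t)\to\phi$.
\end{proof}

\begin{rema}
The passage from~\eqref{eqlength} to convergence is the trapping argument familiar from the study of descent methods; see e.g.~\cite{AMA}. For $d=K=1$, the motion of the core was already balanced against the decrease of $\sqrt{F}$ in~\cite[Lemma~9]{KV}.
\end{rema}

\section{Case of an arbitrary distribution}\label{sec-any}

Crane and Volkov~\cite[\S1.4]{CV} remark that no distribution is known for which the core escapes with positive probability. The next theorem, which appears to be new, shows that there is none.

\begin{thm}\label{tany}
Let Assumption~\ref{AsuK} hold and let $\zeta$ be arbitrary. Then almost surely $\XX'(t)\to\phi$ for some $\phi\in\R^d$.
\end{thm}

\begin{proof}
In place of regularity we use the fact that a sampled point seldom falls where $\nu$ has little mass. To measure this on all small scales at once, define for $y\in\supp\zeta$ and $r\ge0$
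$$
h(y,r)=(d+1)\int_0^r\frac{\rho^d\,d\rho}{\nu(B_{\eps\rho}(y))}\in[0,\infty],
$$
which is non-decreasing in $r$. The covering estimate in the next proof is a standard tool of distribution-free regression; see~\cite[Chapter~5]{GKKW}.

\begin{lemma}\label{lemh}
Let $C=(d+1)(13d/\eps)^d$. For $r>0$, $y\in\supp\zeta$ and $x\in\R^d$,
$$
h(y,r)\ge\frac{r^{d+1}}{\nu(B_{\eps r}(y))}
\qquad\text{and}\qquad
\int_{B_{3r}(x)}h(z,r)\,\nu(dz)\le Cr^{d+1}.
$$
Moreover, a.s.\ $h(\zeta,r)<\infty$ for all $r$.
\end{lemma}

\begin{proof}
The first bound holds because $\nu(B_{\eps\rho}(y))\le\nu(B_{\eps r}(y))$ for $\rho\le r$. For the second, fix $0<\rho\le r$ and cover $B_{3r}(x)$ by at most $(13dr/(\eps\rho))^d$ cubes of side $\eps\rho/(2d)$. Each such cube $Q$ lies in $B_{\eps\rho}(z)$ for every $z\in Q$, so $\int_Q\nu(dz)/\nu(B_{\eps\rho}(z))\le1$. Sum over the cubes, multiply by $(d+1)\rho^d$ and integrate over $\rho$. The last claim follows from the second bound with $x=0$ and $r=1,2,\dots$.
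\end{proof}

Let $k_t$ be the number of times $u<t$ at which $y(u)$ is left out of $\XX'(u+1)$. Thus $k_{t+1}-k_t\in\{0,1\}$, and by Lemma~\ref{lemlocal}
\begin{align}\label{eqjump}
\Delta_t\le s_t\,(k_{t+1}-k_t).
\end{align}
Put $\alpha=\eps/(2^nKC)\in(0,1)$ and
$$
U_t=\sum_{i=1}^n2^{k_t+i}\,h(y_i(t),s_t),\qquad Z_t=s_tU_t^\alpha.
$$

\begin{lemma}\label{lemsuper}
On the event $\{Z_t<\infty\}$ we have $\E[Z_{t+1}\mid\F_t]\le Z_t$.
\end{lemma}

\begin{proof}
If $s_t=0$ then $Z_{t+1}=Z_t=0$, so assume that $s_t>0$ and $U_t<\infty$. The exponent $k_t+i$ of a point that stays in the core cannot increase: its rank $i$ never goes up, and it goes down when the oldest point is removed. A point that enters the core lies in $B_{3s_t}(x_t)$ by Lemma~\ref{lemlocal}, and its exponent is at most $k_t+1+n$. Since $s_{t+1}\le s_t$, we get $U_{t+1}\le U_t+I_t$, where
$$
I_t=2^{k_t+1+n}\sum_{j=1}^Kh(\zeta_{t+1;j},s_t)\,\mathbf 1\{\zeta_{t+1;j}\in B_{3s_t}(x_t)\}.
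$$
The two bounds of Lemma~\ref{lemh} give
$$
U_t\ge2^{k_t+1}h(x_t,s_t)\ge2^{k_t+1}s_t^{d+1}/p_t,
\qquad
\E[I_t\mid\F_t]\le2^{k_t+1+n}KCs_t^{d+1}.
$$
Hence $\alpha\,\E[I_t\mid\F_t]\le\eps p_tU_t$. On the other hand, $(1+v)^\alpha\le1+\alpha v$ for $v\ge0$, so
$$
Z_{t+1}\le s_{t+1}U_t^\alpha\,(1+\alpha I_t/U_t)\le U_t^\alpha\,(s_{t+1}+\alpha s_tI_t/U_t).
$$
By~\eqref{eqdrift}, the conditional expectation of the right-hand side is at most $U_t^\alpha(s_t-\eps s_tp_t+\eps s_tp_t)=Z_t$.
\end{proof}

We now show that $y(t)$ converges a.s. For all positive integers $m$ and $L$, the process $(Z_t\mathbf 1\{Z_m\le L\})_{t\ge m}$ is a non-negative supermartingale by Lemma~\ref{lemsuper}, and so is a.s.\ bounded. Thus $\sup_{t\ge m}Z_t<\infty$ a.s.\ on $\{Z_m<\infty\}$. Lemma~\ref{lemh} gives $U_t\ge2^{k_t}s_t^{d+1}$, that is, $Z_t\ge2^{\alpha k_t}s_t^{1+\alpha(d+1)}$. On $\{Z_m<\infty\}$ there is therefore a random $\Lambda<\infty$ such that
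$$
s_t\le\Lambda\,2^{-\beta k_t}\quad\text{for all }t\ge m,\qquad\text{where }\beta=\frac{\alpha}{1+\alpha(d+1)}.
$$
By~\eqref{eqjump}, $\sum_{t\ge m}\Delta_t\le\Lambda\sum_{k\ge0}2^{-\beta k}<\infty$, so $y(t)$ converges.

It remains to consider the event that $Z_m=\infty$ for every $m\ge1$. Since $h$ is a.s.\ finite at all the sampled points, on this event every core contains a point of $\XX(0)$. Then $y(t)$ is always one of the $N$ initial points. Removed points never return, so $y(t)$ is eventually constant.

In both cases $y(t)$ has a finite limit $\phi$. In particular $\XX'(t)\not\to\infty$, so $s_t\to0$ by Theorem~\ref{tshrink}, and $\XX'(t)\to\phi$.
\end{proof}

\begin{corollary}
For every $\zeta$ and every $1\le K\le N-2$, we have $s_t\to0$ a.s.
\end{corollary}

\begin{proof}
For $2K<N$ this follows from Theorem~\ref{tany}. Otherwise $K\ge n$. Fix $x\in\supp\zeta$ and $r>0$. Almost surely there is a step at which all $K$ new points fall into $B_r(x)$, and from then on $s_t\le2nr$.
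\end{proof}

\begin{rema}
Theorem~\ref{tany} also contains the one-dimensional results~\cite[Theorems~3 and~4]{KV}, without their conditions on the tails of $\zeta$ or on regular intervals. Assumption~\ref{AsuK} cannot be dropped: as observed in~\cite{KV}, for $N=4$, $K=2$ and a Bernoulli $\zeta$, the core switches between $0$ and $1$ infinitely often.
\end{rema}

\end{document}
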